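# Real-space local basis for all-electron solid-state calculations: Optimal exponential convergence of a finite-element approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a finite-element basis for all-electron calculations in solids, in which the elements adjoining each nucleus are collapsed onto it. The basis is strictly local and the method is variational. We prove that, with $N$ basis functions on a fixed mesh, the errors in the band energies decay as $\exp(-bN^{1/3})$. The bound is uniform over the Brillouin zone, over all bands below a given energy, and, with $N$ counted per unit volume, over cells of any size. The best rate previously proved for Coulomb potentials is, to our knowledge, $\exp(-bN^{1/4})$. We obtain the exponent $1/3$ also for the self-consistent total energy of metals and insulators in the local-density approximation. Finally, we prove that conventional piecewise polynomials cannot improve on the exponent $1/4$ on any mesh, and that no basis chosen independently of the potential can improve on $1/3$.

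## I. INTRODUCTION

Density functional theory [1] reduces the calculation of many materials properties to the solution of the Kohn-Sham equations. When the core electrons are retained, the potential diverges at each nucleus and the wavefunctions have cusps there [2]. These cusps largely determine how many basis functions a given accuracy requires.

For analytic pseudopotentials, $N$ plane waves give errors of order $\exp(-bN^{1/3})$, with $b>0$ [3]. For Coulomb potentials the convergence is only algebraic, although its order can be raised by augmentation or by cusp corrections [4,5]. For schemes which join plane waves to expansions in atomic spheres, convergence faster than any power has been established under additional assumptions [6], but without an exponential rate.

Finite-element (FE) methods use a strictly local basis, and so give sparse matrices and variable resolution. Pask, Klein, Fong, and Sterne [7] formulated a $C^0$ FE method for solids at arbitrary k-points in 1999. They demonstrated variational, $O(h^6)$ convergence in the mesh spacing $h$ for bounded potentials, and suggested that a $C^0$ basis should also suit all-electron cusps. However, the gradient of the wavefunction changes by a fixed amount across the elements at a nucleus, however small they are, and on a uniform mesh these elements contribute an error of order $h^3$. All-electron FE calculations have therefore relied mainly on refinement [8] or on enrichment with atomic functions [9].

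The strongest convergence theorems known to us concern the $hp$ method, in which the mesh is graded geometrically toward the nuclei while the degree is raised. Maday and Marcati [10] proved that

$$\text{error}\le C\exp(-bN^{1/4})\tag{1}$$

for linear problems and for a scalar equation with polynomial nonlinearity. The corresponding approximation theorem for continuous elements is due to Feischl and Schwab [11]. Lower bounds for variable-degree approximation are classical in one dimension [12], but we know of none which matches (1) in three.

Another possibility is to change coordinates at the nuclei. Batcho [13] combined spectral elements with the Duffy transformation [14] and reported exponential convergence in molecular calculations. Guo *et al.* [15] place a spherical element at each nucleus and couple it to its neighbors by a mortar method. We are not aware of a proof of an exponential rate for either scheme in a crystal.

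Here we place collapsed elements of the Duffy type in the method of Ref. [7] and prove that

$$0\le\text{error}\le C\exp(-bN^{1/3}),\tag{2}$$

both for band energies and for self-consistent total energies. An accuracy $\Delta$ thus requires $O(\ln^3(1/\Delta))$ basis functions rather than $O(\ln^4(1/\Delta))$. We also prove that the exponents in (1) and (2) are both sharp. The element is not new, nor is the use of the Kustaanheimo-Stiefel transformation [16] to expose the analytic structure of a cusp, which we take from Fournais *et al.* [17,18]. Our contributions are the rate, its uniformity in the size of the cell, its extension to self-consistent crystals including metals, and the two lower bounds. The work is analytical, and we report no calculations.

Section II describes the basis and the discrete problem. Section III treats band energies, then self-consistency, then the lower bounds. Section IV gives our conclusions, and an appendix proves the regularity statement on which the upper bounds rest.

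## II. METHOD

### A. Basis

The idea can be seen from the function $e^{-Zr}$ on the cube $[-1,1]^3$. Cut the cube into six pyramids with a common apex at the origin. In the upper pyramid write $\mathbf x=t(\xi,\eta,1)$. Then

$$e^{-Zr}=\exp\!\left(-Zt\sqrt{1+\xi^2+\eta^2}\right),\tag{3}$$

which is analytic in $(t,\xi,\eta)$ up to and including $t=0$. Polynomials in these coordinates therefore approximate it exponentially well.

For a general crystal we divide the parallelepiped cell $\Omega$ uniformly into parallelepiped *boxes*, repeated periodically. Each nucleus is assigned a *host*. This may be a single box if the nucleus lies well inside it. Otherwise we take the eight boxes around the nearest mesh vertex in lattice coordinates, so that the nucleus is at least half a box from the surface. The boxes are taken small enough that hosts do not overlap. We fix $r_0>0$ such that the ball of radius $4r_0$ about each nucleus lies in its host.

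Each box face on the surface of a host is joined to the nucleus $\mathbf X$ to form a pyramid. The pyramids and the boxes outside the hosts are called *blocks*, and their number is $N_B$. Every block is the image of the parent cube $[0,1]^3$. For a box the map is affine. For a pyramid it is

$$\mathbf x=\mathbf X+t\,\mathbf w(\xi,\eta),\qquad \mathbf w=\mathbf w_0+\xi\mathbf w_1+\eta\mathbf w_2,\tag{4}$$

where $\mathbf X+\mathbf w$ runs over the base.

We divide each parent cube into elements of side $h$, with $1/h$ an integer. On each element we use polynomials of degree at most $p$ in each parent coordinate, with nodes at the Chebyshev-Lobatto points. Nodes which map to the same point, modulo the lattice, are identified. In particular, all nodes with $t=0$ become a single node at the nucleus.

Adjacent blocks parametrize their common face in the same way, up to a symmetry of the square. The resulting functions are therefore continuous and periodic. A count of the nodes gives

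$$N\le N_B\,(p/h)^3.\tag{5}$$

Let $\mathbf g_0,\mathbf g_1,\mathbf g_2$ be the basis dual to $\mathbf w_0,\mathbf w_1,\mathbf w_2$. In a pyramid,

$$\nabla f=\mathbf g_0\,\partial_tf+\frac{\mathbf g_1-\xi\mathbf g_0}{t}\,\partial_\xi f+\frac{\mathbf g_2-\eta\mathbf g_0}{t}\,\partial_\eta f,\qquad d\Omega=Jt^2\,dt\,d\xi\,d\eta,\tag{6}$$

with $J$ constant. Since the basis functions are constant on $t=0$, their gradients are bounded. They are thus admissible trial functions.

### B. Discretization

We use Rydberg units, so that $H=-\nabla^2+V$. To describe the potentials, we introduce the Kustaanheimo-Stiefel map from $\mathbb R^4$ onto $\mathbb R^3$,

$$\kappa(y)=\left(y_1^2-y_2^2-y_3^2+y_4^2,\;2(y_1y_2-y_3y_4),\;2(y_1y_3+y_2y_4)\right).\tag{7}$$

With $D\kappa$ its Jacobian matrix, direct calculation gives

$$|\kappa(y)|=|y|^2,\qquad D\kappa\,D\kappa^{T}=4|y|^2\,\mathbf 1,\qquad \nabla_y^2(f\circ\kappa)=4|y|^2(\nabla^2f)\circ\kappa .\tag{8}$$

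At each nucleus put $W(y)=|y|^2V(\mathbf X+\kappa(y))$. We call a real periodic potential *Coulombic*, with bound $M$, if for all multi-indices $\alpha$

$$\begin{aligned}|\partial^\alpha V|&\le M^{|\alpha|+1}\alpha!&&\text{at distance at least $r_0$ from the nuclei},\\ |\partial^\alpha W|&\le M^{|\alpha|+1}\alpha!&&\text{for }|y|^2\le4r_0 .\end{aligned}\tag{9}$$

The nuclear charge is given by $W(0)=-2Z$. The class contains every potential which is analytic away from the nuclei and equals $-2Z/r+V_1+rV_2$ near each, with $V_1$ and $V_2$ analytic. We show in Sec. III B that it contains self-consistent potentials as well.

Writing $\psi=e^{i\mathbf k\cdot\mathbf x}u$, with $u$ periodic and $\mathbf k$ in the first Brillouin zone, gives the operator $H_{\mathbf k}=-(\nabla+i\mathbf k)^2+V$. Its eigenvalues are $\varepsilon_1(\mathbf k)\le\varepsilon_2(\mathbf k)\le\cdots$. Let $\|\cdot\|$ be the $L^2(\Omega)$ norm and $\|\cdot\|_m$ the Sobolev norm of order $m$.

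By (9), $|V|\le M/r$ near a nucleus. Hardy's inequality, applied in each host, then gives $\|Vf\|\le C\|f\|_1$. It follows that there is a shift $s\ge1$ for which $a(u,v)=\langle u,(H_{\mathbf k}+s)v\rangle$ satisfies

$$\|u\|^2+c\|u\|_1^2\le a(u,u)\le C\|u\|_1^2,\qquad\text{and that}\qquad\|\psi\|_2\le C\left(\|H\psi\|+\|\psi\|\right)\tag{10}$$

for Bloch functions $\psi$. These constants do not depend on $\mathbf k$ or on the number of boxes.

Expansion of $u$ in the nodal basis $\phi_1,\dots,\phi_N$ leads, as in Ref. [7], to

$$\mathbf{Hc}=\varepsilon^{\rm FE}\,\mathbf{Sc},\tag{11}$$

$$H_{ij}=\int_\Omega\left[\nabla\phi_i\cdot\nabla\phi_j-2i\phi_i\,\mathbf k\cdot\nabla\phi_j+(V+k^2)\phi_i\phi_j\right]d\Omega,\qquad S_{ij}=\int_\Omega\phi_i\phi_j\,d\Omega .\tag{12}$$

An entry vanishes unless its two functions share an element. By (6), every term not containing $V$ is the integral of a polynomial over parent elements.

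## III. RESULTS

### A. Band energies

We first bound the errors of all eigenvalues below a fixed energy $\varepsilon_{\max}$. In this subsection, constants depend only on the box, $r_0$, $M$, and $\varepsilon_{\max}$.

Let $u$ be any linear combination of eigenfunctions of $H_{\mathbf k}$ with eigenvalues at most $\varepsilon_{\max}$, and let $\psi=e^{i\mathbf k\cdot\mathbf x}u$. The number of these eigenfunctions grows with the cell, so we avoid estimating them one at a time. Instead we set $\Lambda=2(|\varepsilon_{\max}|+s)$ and form the $\ell^2$-valued function

$$U=(U_0,U_1,\dots),\qquad U_j=\Lambda^{-j}H^j\psi .$$

Then $\|U_j\|\le2^{-j}\|u\|$, and

$$\nabla^2U=(V-\Lambda T)U,\tag{13}$$

where $T$ is the shift $(TU)_j=U_{j+1}$, which has norm one.

Let $m_B$ be the maximum of $|U|$ within distance $4r_0$ of the block $B$. On each box, the maximum of a function is bounded by a constant times its second-order Sobolev norm. Summing over boxes and components and using (10), we obtain

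$$\sum_Bm_B^2\le C\sum_j\|U_j\|_2^2\le C\|u\|^2 .\tag{14}$$

Near a nucleus, (8) turns (13) into

$$\nabla_y^2U=4\left(W-\Lambda|y|^2T\right)U,\qquad y\ne0,\tag{15}$$

which has analytic coefficients. The Appendix shows that a continuous solution of such a system extends holomorphically a fixed distance into the complex domain, with a bound proportional to its local maximum.

We apply this to (13) at points of $B$ at least $2r_0$ from the nuclei, and to (15) at points with $|y|^2\le2r_0$. Near the former points $\psi$ is holomorphic, and near the latter $\Psi(y)=\psi(\mathbf X+\kappa(y))$ is holomorphic. In both cases the complex neighborhood has fixed width and the function is bounded there by $Cm_B$. Since $\kappa$ is even, so is $\Psi$.

We next pass to the parent coordinates. At least $2r_0$ from the nuclei, this is only a composition with a polynomial map. Any other point lies in a pyramid, with coordinates $(t_*,\xi_*,\eta_*)$ such that $t_*|\mathbf w_*|<2r_0$, where $\mathbf w_*=\mathbf w(\xi_*,\eta_*)$. The length $|\mathbf w_*|$ is bounded above and below. By (8) and the implicit function theorem, $\kappa$ has a holomorphic right inverse $\sigma$, real at real points, on a neighborhood of $\mathbf w_*$ of fixed size. We then have

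$$\kappa\big(\tau\sigma(\mathbf w)\big)=\tau^2\mathbf w .$$

The function $\Psi(\tau\sigma(\mathbf w))$ is holomorphic for $\mathbf w$ near $\mathbf w_*$ and $\tau$ within a fixed distance $\delta_1$ of $[-\sqrt{t_*},\sqrt{t_*}]$. It is even in $\tau$, and hence is a holomorphic function of $t=\tau^2$ for $|t-t_*|<\delta_1^2$. At real points of the parent cube it equals $\psi(\mathbf X+t\mathbf w)$.

These local extensions agree where they overlap, since they agree at real points. The factor $e^{-i\mathbf k\cdot\mathbf x}$ is entire, and $\mathbf k$ is bounded. There is thus a $\delta>0$ such that, on every block, *$u$ is holomorphic and bounded by $Cm_B$ whenever each parent coordinate is within $\delta$ of $[0,1]$.*

Now let $Iu$ be the nodal interpolant of $u$. On an element, expand $u$ in products of three Chebyshev polynomials. By Bernstein's estimate [19], a coefficient of total degree $l$ is at most $Cm_B(1+2\delta/h)^{-l}$. There are $O(l^2)$ such terms. Each product has parent gradient $O(l^2/h)$, and so does its interpolant, which is again such a product, of no higher degree. Terms with $l\le p$ are reproduced exactly. Hence $u-Iu$ and its parent gradient are bounded by

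$$\frac{Cm_B}{h}\sum_{l>p}l^4\left(1+\frac{2\delta}h\right)^{-l}\le Cm_B\,p^4\left(1+\frac{2\delta}h\right)^{-p}\le Cm_B\,\beta,\qquad\beta=\left(1+\frac\delta h\right)^{-p}.\tag{16}$$

The last step uses $(1+\delta/h)/(1+2\delta/h)\le(1+\delta)/(1+2\delta)<1$.

In $\int|\nabla(u-Iu)|^2d\Omega$, the factors $1/t$ in (6) are cancelled by the volume element. Summing over blocks with (14) therefore gives

$$\|u-Iu\|_1+\max|u-Iu|\le C\beta\|u\|.\tag{17}$$

The last step is the standard Rayleigh-Ritz argument [20]. Suppose $\varepsilon_n\le\varepsilon_{\max}$, and let $u$ be a normalized combination of the first $n$ eigenfunctions. Then $v=(H_{\mathbf k}+s)^{-1}u$ is another such combination, with $\|v\|\le1$. Let $P$ be the $a$-orthogonal projection onto the FE space. By (10) and (17),

$$|\langle u,u-Pu\rangle|=|a(v-Pv,u-Pu)|\le C\beta^2 .$$

Thus $\|Pu\|^2\ge1-C\beta^2$, while $a(Pu,Pu)\le\varepsilon_n+s$. For small $\beta$ the functions $Pu$ span an $n$-dimensional space, and the min-max principle gives

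$$\varepsilon_n+s\le\varepsilon_n^{\rm FE}+s\le\frac{\varepsilon_n+s}{1-C\beta^2}.$$

We have thus obtained our main result.

**Result 1.** *For a Coulombic potential there are positive constants $C$, $\delta$, and $\beta_0$, depending only on the box, $r_0$, $M$, and $\varepsilon_{\max}$, such that, whenever $\beta\le\beta_0$,*

$$0\le\varepsilon_n^{\rm FE}(\mathbf k)-\varepsilon_n(\mathbf k)\le C\left(1+\frac\delta h\right)^{-2p}\tag{18}$$

*for all $n$ and $\mathbf k$ with $\varepsilon_n(\mathbf k)\le\varepsilon_{\max}$. On the fixed mesh $h=1$, the error is therefore at most $C\exp[-b(N/N_B)^{1/3}]$, with $b=2\ln(1+\delta)$.*

No gap between bands is needed. At fixed volume per atom and fixed local bounds on the potential, $O(\ln^3(1/\Delta))$ functions per atom give accuracy $\Delta$ in a cell of any size.

At fixed $p$, (18) gives the full order $h^{2p}$. This conclusion extends to the 32-node cubic elements of Ref. [7], with the nodes on each collapsed face identified. Indeed, Cauchy's estimates bound the fourth parent derivatives of $u$ by $Cm_B$, so cubic completeness gives (17) with $\beta=h^3$. The sextic convergence found there for bounded potentials is thus recovered for bare nuclei.

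The potential integrals can be evaluated to the same accuracy. In a pyramid, $tV=W(\sqrt t\,\sigma(\mathbf w))/|\mathbf w|$ is holomorphic by the argument just given for $\psi$. Replace $tV$ in the pyramids, and $V$ in the boxes, by interpolants of degree $2p$. All integrands in (12) then become polynomials. After decreasing $\delta$ if necessary, the change in $V$ is $O(\beta^2/r)$ in the pyramids and $O(\beta^2)$ elsewhere. By Hardy's inequality, the eigenvalues in (18) move by $O(\beta^2)$, possibly in either direction.

### B. Self-consistency

In the local-density approximation (LDA), the energy per cell is, up to a constant,

$$E=\int d\mu(\mathbf k)\sum_nf_{n\mathbf k}\|(\nabla+i\mathbf k)u_{n\mathbf k}\|^2+\int_\Omega\left[V_{\rm nuc}\rho+\tfrac12V_H[\rho]\rho+e_{xc}(\rho)\right]d\Omega .\tag{19}$$

Here the $u_{n\mathbf k}$ are orthonormal at each $\mathbf k$, the occupations satisfy $0\le f_{n\mathbf k}\le2$, and $\rho=\int d\mu\sum_nf_{n\mathbf k}|u_{n\mathbf k}|^2$ makes the cell neutral. The potentials $V_{\rm nuc}$ and $V_H$ are the periodic Coulomb potentials of the nuclei and electrons. The probability measure $\mu$ describes either exact Brillouin-zone integration or a grid containing $\mathbf k=0$.

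We assume that $e_{xc}$ is continuously differentiable for $\rho\ge0$ and analytic for $\rho>0$, with $|e_{xc}'|\le C(1+\rho^{1/3})$. This covers Dirac exchange with the correlation of Perdew and Wang [21], for example.

By a *ground state* we mean a minimizer of (19), with energy $E_0$, which satisfies the usual first-order conditions

$$H_{\mathbf k}u_{n\mathbf k}=\varepsilon_n(\mathbf k)u_{n\mathbf k},\qquad V=V_{\rm nuc}+V_H[\rho]+e_{xc}'(\rho),\tag{20}$$

with all states below a Fermi level $\varepsilon_F$ full and all above it empty. We take such a state as given. We assume neither uniqueness nor a gap. Constants may now depend on the state.

We first show that $V$ is Coulombic. Finite kinetic energy implies that $\sqrt\rho$ has a square-integrable gradient. Hence $\rho\in L^3$ and $V\in L^2(\Omega)$. The occupied orbitals are then bounded in number and in the norm $\|\cdot\|_2$, uniformly in $\mathbf k$. They are therefore uniformly Hölder continuous, and so is $\rho$.

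Since $e_{xc}$ is singular at zero, we must check that $\rho$ does not vanish. For $V\in L^2$, the lowest eigenvalue $\varepsilon_1(0)$ is simple, and its normalized eigenfunction $\psi_0$ is continuous and strictly positive [22]. The inequality $|\nabla|u||\le|(\nabla+i\mathbf k)u|$ shows that $\varepsilon_1(0)$ is the bottom of the whole spectrum. If $\varepsilon_F=\varepsilon_1(0)$, the same inequality shows that every occupied orbital has modulus $\psi_0$. If $\varepsilon_F>\varepsilon_1(0)$, the lowest band is full near $\mathbf k=0$. By perturbation theory $|u_{1\mathbf k}|\to\psi_0$ uniformly as $\mathbf k\to0$, and every neighborhood of $\mathbf k=0$ has positive measure. In both cases $\min\rho>0$.

We now treat the orbitals and the electrostatic potential as one elliptic system, as was done for finitely many orbitals in Refs. [3,18]. Let $U(\mathbf x)$ be the family of real and imaginary parts of $\sqrt{f_{n\mathbf k}}\,\psi_{n\mathbf k}(\mathbf x)$ over the occupied states. It is a continuous function of $\mathbf x$ with values in the Hilbert space of square-integrable families, and $\rho=U\cdot U$ with a bilinear product. The eigenvalues act on this space as a bounded operator $\varepsilon$.

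Near a nucleus put $\varphi=V_{\rm nuc}+V_H+2Z/r$. By (8), for $y\neq0$,

$$\begin{aligned}\nabla_y^2U&=\left\{-8Z+4|y|^2\left[\varphi+e_{xc}'(U\cdot U)-\varepsilon\right]\right\}U,\\ \nabla_y^2\varphi&=-32\pi|y|^2\,U\cdot U .\end{aligned}\tag{21}$$

Because $\rho>0$, the right sides are holomorphic in $(y,U,\varphi)$ near the values actually taken. By the Appendix, $U$ and $\varphi$ are analytic in $y$, including at $y=0$. So, therefore, is $W=-2Z+|y|^2[\varphi+e_{xc}'(\rho)]$. Away from the nuclei the same argument applies directly in $\mathbf x$. By compactness, (9) holds for some $M$.

We may thus apply (17) with $\varepsilon_{\max}=\varepsilon_F$. At each $\mathbf k$, the interpolants of the occupied orbitals have overlap matrix $\mathbf 1+O(\beta)$. Multiplying them by its inverse square root gives orthonormal FE orbitals $\tilde u_{n\mathbf k}=u_{n\mathbf k}+d_{n\mathbf k}$, with $\|d_{n\mathbf k}\|_1+\max|d_{n\mathbf k}|\le C\beta$.

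With the occupations unchanged, these orbitals form an admissible state. Its density is $\rho+\rho_1$, with $\max|\rho_1|\le C\beta$. By (20), its energy exceeds $E_0$ by exactly

$$\begin{aligned}&\int d\mu\sum_nf_{n\mathbf k}\left\langle d_{n\mathbf k},\left(H_{\mathbf k}-\varepsilon_n(\mathbf k)\right)d_{n\mathbf k}\right\rangle+\frac12\int_\Omega V_H[\rho_1]\rho_1\,d\Omega\\&\qquad+\int_\Omega\left[e_{xc}(\rho+\rho_1)-e_{xc}(\rho)-e_{xc}'(\rho)\rho_1\right]d\Omega .\end{aligned}\tag{22}$$

Each term is $O(\beta^2)$, the last because $\rho$ is bounded away from zero. We have therefore shown the following.

**Result 2.** *The potential of an LDA ground state is Coulombic, so that Result 1 applies to its bands. For small $\beta$, the infimum $E^{\rm FE}$ of (19) over states with orbitals in the FE space satisfies*

$$0\le E^{\rm FE}-E_0\le C\left(1+\frac\delta h\right)^{-2p}.\tag{23}$$

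*For $h=1$ the error is at most $C\exp(-bN^{1/3})$.*

### C. Limit for conventional elements

We now show that no choice of mesh and degrees allows polynomials in $\mathbf x$ to match this rate.

Let $V$ be Coulombic, with a nucleus of charge $Z\ne0$ at the origin. Partition the ball $r<r_0$ into finitely many measurable elements $K$, of any shape. Let $v$ equal a polynomial $P_K(\mathbf x)$ of total degree at most $p_K$ on each, with no continuity required. Here we count

$$N=\sum_K\binom{p_K+3}{3}.$$

For the usual $hp$ spaces on shape-regular meshes, this count is at most a constant times the dimension. We seek a lower bound on the $L^2$ distance from $v$ to $\psi_0$, the positive ground state at $\mathbf k=0$. We may take $v$ real.

Our tool is the inequality of Brudnyi and Ganzburg [23]. If a measurable set $A$ occupies a fraction at least $\theta/3$ of the unit ball, with $0<\theta\le1$, then every polynomial $Q$ of degree at most $n$ satisfies

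$$\max_{r\le1}|Q|\le(36/\theta)^n\sup_A|Q|.\tag{24}$$

Consider first a single real polynomial $Q$, of degree at most $n$ with $n\ge1$, such that $|Q-r|\le\tau\le1$ on $A$. The function $Q^2-r^2$ is also a polynomial. By (24), its maximum modulus $Y$ on the ball is at most $3\tau(36/\theta)^{2n}$.

But $Y$ cannot be very small. Along a line through the origin perpendicular to $\nabla Q(0)$, the second derivative of $Q^2-r^2$ at the origin is $2Q(0)Q''(0)-2$. If $Y\le1$, then $|Q(0)|\le\sqrt Y$ and $|Q|\le\sqrt2$ on the ball. Markov's inequality [19] then gives

$$2\le16n^4Y+2\sqrt2\,n^4\sqrt Y\le20n^4\sqrt Y .$$

In all cases, therefore, $Y\ge1/(100n^8)$. Comparing the two bounds on $Y$, we find

$$n\,\ell\ge c\ln(1/\tau),\qquad\ell=\ln(2/\theta),\tag{25}$$

with an absolute constant $c>0$.

We next reduce the approximation of $\psi_0$ to that of $r$. By Sec. III A, $\psi_0\circ\kappa$ is analytic. Proposition 4.1 of Ref. [17] states that a function with this property has the form $\psi^{(1)}+r\psi^{(2)}$ near the origin, with $\psi^{(1)}$ and $\psi^{(2)}$ analytic. The transformed equation at $y=0$ gives the cusp condition $\psi^{(2)}(0)=-Z\psi_0(0)\ne0$. Hence $r=F_1\psi_0+F_2$ near the origin, with $F_1$ and $F_2$ real and analytic. Let $\bar F_1$ and $\bar F_2$ be their Taylor polynomials of degree six, and put

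$$Q_K=\bar F_1P_K+\bar F_2,$$

which has degree at most $n_K=p_K+6$.

Suppose now that $\|\psi_0-v\|\le2^{-10L}$ on the ball, with $L$ a large integer. We claim that $N\ge cL^4$. We may assume that there are at most $L^4$ elements, since otherwise the claim is immediate.

Consider the $L$ shells $2^{-j-1}<r\le2^{-j}$, with $L\le j<2L$. Let $\theta_{Kj}$ be the fraction of shell $j$ occupied by $K$, and put $\theta_0=1/(2L^4)$. Each shell has volume at least $2^{-6L}$. If $\theta_{Kj}\ge\theta\ge\theta_0$, the $L^2$ bound implies that $|\psi_0-P_K|\le2L^22^{-7L}$ on at least half of the intersection of $K$ with the shell. The Taylor remainders are $O(2^{-7L})$ there, so $|Q_K-r|\le2^{-6L}$ on that half when $L$ is large.

In terms of the rescaled polynomial $Q_{Kj}(\mathbf x)=2^jQ_K(2^{-j}\mathbf x)$, this gives

$$|Q_{Kj}-r|\le2^{-4L}\quad\text{on a fraction at least $\theta/3$ of the unit ball}.\tag{26}$$

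By (25), $n_K\ell\ge cL$. Each shell thus demands a high degree.

It remains to show that one polynomial cannot serve many shells cheaply. Suppose that $K$ occupies a fraction at least $\theta\geq\theta_0$ of both shell $i$ and shell $j=i+m$, with $m\ge1$. By (24) and (26), $|Q_{Ki}|\le2(36/\theta)^{n_K}$ on the unit ball. Applying the coefficient bound of Ref. [19] on each diameter, we find that each homogeneous part of $Q_{Ki}$ is bounded there by $A_K=2(90/\theta)^{n_K}$.

Since $Q_{Kj}(\mathbf x)=2^mQ_{Ki}(2^{-m}\mathbf x)$, discarding the terms of degree greater than $q$ changes $Q_{Kj}$ by at most $2A_K2^{-mq}$ on the ball. Choose

$$q=\left\lceil\frac{4L+\log_2(2A_K)}{m}\right\rceil\le1+\frac{Cn_K\ell}{m}.$$

The truncated polynomial then satisfies (26) with twice the error, and (25) gives $q\ell\ge cL$. As $\ell\le\ln(4L^4)\le cL/2$ for large $L$, it follows that $m\le Cn_K\ell^2/L$.

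Let $\nu_K(\theta)$ be the number of shells with $\theta_{Kj}\ge\theta$. We have shown that $\nu_K\le1+Cn_K\ell^2/L$, and that $\nu_K=0$ unless $n_K\ell\ge cL$. Together these give

$$\nu_K(\theta)\le C\,(n_K/L)^3\ln^4(2/\theta),\qquad\theta_0\le\theta\le1 .\tag{27}$$

For $\theta<\theta_0$ we use $\nu_K\le L$. Since the elements fill every shell, and $\ln^4(2/\theta)$ is integrable,

$$L=\sum_K\sum_j\theta_{Kj}=\sum_K\int_0^1\nu_K(\theta)\,d\theta\le\frac L2+\frac C{L^3}\sum_Kn_K^3 .$$

Finally, $\sum_Kn_K^3\le216N$, and the claim follows.

Taking $L$ just above $(N/c)^{1/4}$, and above a fixed threshold, we conclude that $\|\psi_0-v\|>2^{-10L}$. Moreover, any normalized trial function $v$ satisfies

$$\langle v,Hv\rangle-\varepsilon_1\ge(\varepsilon_2-\varepsilon_1)\,\big\|\psi_0-\langle v,\psi_0\rangle v\big\|^2 .\tag{28}$$

We thus arrive at the following.

**Result 3.** *For a Coulombic potential with a nucleus of nonzero charge, there are constants $c,b'>0$ such that every piecewise polynomial $v$ in $\mathbf x$, on any partition and with any degrees, satisfies*

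$$\|\psi_0-v\|\ge c\exp(-b'N^{1/4}).\tag{29}$$

*In any variational method using such functions, the error in the lowest eigenvalue at $\mathbf k=0$ obeys a lower bound of the same form.*

The basis of Sec. II escapes this bound because its functions are rational in $\mathbf x$ within the pyramids.

### D. Limit for any fixed basis

We show finally that the exponent $1/3$ cannot be raised, by a dimension count of the kind familiar from the theory of $n$-widths [24].

Fix a cell and a Coulombic potential $V$. Let $\mathcal S$ be any $N$-dimensional space of periodic trial functions, with $N$ large. Choose $N+1$ nonzero reciprocal lattice vectors $\mathbf G$, no two opposite, with $|\mathbf G|\le G_m=CN^{1/3}$. Define

$$V_{\mathbf G}=V+\gamma\cos(\mathbf G\cdot\mathbf x),\qquad\gamma=e^{-G_m}.$$

The added term is entire and is bounded by one for $|\operatorname{Im}\mathbf x|\le1$. All these potentials are therefore Coulombic, with a common bound independent of $N$.

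Let $\mathcal R$ be the inverse of $H-\varepsilon_1$ on the orthogonal complement of $\psi_0$, with $\mathcal R\psi_0=0$. The perturbation has operator norm $\gamma$. The ground state for $V_{\mathbf G}$ is thus

$$\psi_0-\gamma\,\mathcal R(\psi_0\cos\mathbf G\cdot\mathbf x)+O(\gamma^2)$$

in $L^2$, uniformly in $\mathbf G$, and its gap is bounded below.

Suppose that $\mathcal S$ gives the lowest eigenvalue at $\mathbf k=0$ to within $\Delta$, for $V$ and for every $V_{\mathbf G}$. By (28), all the ground states lie within $C\sqrt\Delta$ of $\mathcal S$. Each $\mathcal R(\psi_0\cos\mathbf G\cdot\mathbf x)$ then lies within $C(\sqrt\Delta/\gamma+\gamma)$ of $\mathcal S$.

Since there are $N+1$ vectors $\mathbf G$, we can choose $g=\sum c_{\mathbf G}\cos\mathbf G\cdot\mathbf x$, with $\sum|c_{\mathbf G}|^2=1$, such that $\mathcal R(g\psi_0)$ is orthogonal to $\mathcal S$. Its norm equals its distance from $\mathcal S$, so that

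$$\|\mathcal R(g\psi_0)\|\le C\sqrt N\left(\sqrt\Delta/\gamma+\gamma\right).\tag{30}$$

To bound this norm from below, let $f=(g-\langle\psi_0,g\psi_0\rangle)\psi_0$, so that $\mathcal Rf=\mathcal R(g\psi_0)$. Since $g$ has mean zero and $\min\psi_0>0$, we have $\|f\|\ge c$. Integration by parts gives

$$\langle f,(H-\varepsilon_1)f\rangle=\int_\Omega\psi_0^2|\nabla g|^2d\Omega\le CG_m^2 .$$

The Schwarz inequality, $\|f\|^4\le\langle f,(H-\varepsilon_1)f\rangle\langle f,\mathcal Rf\rangle$, then gives $\|\mathcal Rf\|\ge c/G_m^2$. Since $\gamma$ decays faster than any power of $N$, (30) forces $\sqrt\Delta\ge\gamma^2$ for large $N$. This proves our last statement.

**Result 4.** *For each Coulombic potential $V$ there is a constant $b''$ with the following property. For every trial space of sufficiently large dimension $N$, the error in the lowest eigenvalue at $\mathbf k=0$ is at least $\exp(-b''N^{1/3})$, either for $V$ or for one of the potentials $V_{\mathbf G}$.*

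## IV. SUMMARY AND CONCLUSIONS

In Sec. II we modified the FE basis for solids by collapsing the elements at each nucleus, keeping its strict locality and variational character. In Secs. III A and III B we proved that all-electron band energies and LDA total energies then converge as $\exp(-bN^{1/3})$, which is the rate of plane waves for analytic pseudopotentials. In Secs. III C and III D we proved that conventional elements are limited to the exponent $1/4$, and that $1/3$ is the best exponent available to any basis which serves a whole class of Coulombic potentials.

The results have several limitations. The constants have not been evaluated and may be expected to worsen with nuclear charge, so the accuracy at which this basis overtakes graded or enriched bases must be found by calculation. The matrices become less sparse as $p$ grows. The argument is specific to the Coulomb singularity, whereas (1) holds for more general power laws. Result 2 bounds the total energy and the bands of the exact self-consistent potential; convergence of the discrete self-consistent potential would require a stability assumption. Gradient-corrected functionals are not covered.

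## APPENDIX

We prove here the analyticity statement used in Sec. III, by the complex continuation of potentials which goes back to Hopf [25]. We give the argument because we need Hilbert-space values and uniform constants.

Let $d=3$ or $4$. Let $B_R$ be the real ball $|y|<R$, and let $D_R$ be the convex complex domain of points $z=y+iy'$ with $|y|+2|y'|<R$. It contains the complex ball of radius $R/3$. For $z\in D_R$ and real $\omega$ with $|\omega|=R$, we have $|y'|\le(R-|y|)/2\le|\omega-y|/2$. With $q=(\omega-z)\cdot(\omega-z)$, it follows that

$$\operatorname{Re}q\ge\tfrac34|\omega-y|^2,\qquad|R^2-z\cdot z|\le2(R^2-|y|^2).\tag{A1}$$

Powers of $q$ are therefore holomorphic in $z$. Let $\sigma_d$ be the area of the unit sphere.

A function $g$ which is harmonic in $B_R$ and continuous on its closure is extended to $D_R$ by Poisson's formula,

$$g(z)=\frac1{\sigma_dR}\oint(R^2-z\cdot z)\,q^{-d/2}g(\omega)\,d\omega .$$

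By (A1), the kernel is at most a constant times the real Poisson kernel at $y$. Thus $\sup_{D_R}|g|\le c_0\sup_{B_R}|g|$, with an absolute constant $c_0\ge1$.

Next let $\mathcal Nf$ be the Newtonian potential of a bounded continuous function $f$ on $B_R$, so that $\nabla^2\mathcal Nf=f$. Integration along the segments from $z$ to the sphere gives, for real $z$,

$$\mathcal Nf(z)=-\frac1{(d-2)\sigma_dR}\oint q^{1-d/2}\,(\omega-z)\cdot\omega\int_0^1\lambda\,f\big(z+\lambda(\omega-z)\big)\,d\lambda\,d\omega .\tag{A2}$$

If $f$ is bounded and holomorphic on $D_R$, then by convexity (A2) defines a holomorphic function on $D_R$. By (A1), the kernel, including its prefactor, is at most $C|\omega-y|^{3-d}$. The integral of this over the sphere is at most $CR^2$. Enlarging $c_0$, we have $\sup|\mathcal Nf|\le c_0R^2\sup|f|$, on either $B_R$ or $D_R$.

Now let $U$ be continuous on the closed ball, with values in a complex Hilbert space. Suppose that it satisfies $\nabla^2U=F(y,U)$ weakly, except possibly at one point. Suppose also that, for some $a>0$, $F$ is holomorphic for $z\in D_R$ and $|U|<2a$, and that

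$$\sup_{B_R}|U|\le\frac a{4c_0},\qquad|F(z,U')|\le\frac a{4c_0^2R^2},\qquad|F(z,U')-F(z,U'')|\le\frac{|U'-U''|}{4c_0^2R^2}\tag{A3}$$

whenever $|U'|,|U''|\le a$.

The function $g=U-\mathcal NF(\cdot,U)$ is continuous, and is harmonic except possibly at one point. That singularity is removable. By (A3), $|g|\le a/(2c_0)$ on $B_R$, so $g$ extends to $D_R$ with $|g|\le a/2$.

Consider the map $U'\mapsto g+\mathcal NF(\cdot,U')$. By (A3), it is a contraction of the continuous functions on $B_R$ bounded by $a$, and its fixed point there is $U$. It is also a contraction of the holomorphic functions on $D_R$ bounded by $a$. The holomorphic fixed point restricts to a continuous one, and so agrees with $U$. Hence *$U$ extends holomorphically to $D_R$, with $|U|\le a$.*

For a linear system, $F=A(y)U$, we take $a=4c_0\sup_{B_R}|U|$. The conditions (A3) then hold as soon as $4c_0^2R^2\sup_{D_R}\|A\|\le1$, so the radius depends only on the bounds for $A$. This is the form used in Sec. III A.

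For a nonlinear system with $F$ holomorphic near $(0,U(0))$, we apply the result to $U-U(0)$. We first choose $a$ so small that $F$ is holomorphic, bounded, and Lipschitz on the required set. We then choose $R$ so small that (A3) holds, which is possible because $U$ is continuous. This is the form used in Sec. III B.
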